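\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{A many-to-one job market: counting and listing the extreme core allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the extreme core allocations, or extreme competitive salary vectors, of many-to-one assignment markets. Atay, N\'u\~nez and Solymosi showed that with $n$ workers they all occur among $n!\,2^n$ max-min vectors, some of which may lie outside the core. We replace this inclusion by an equality with a smaller family, and we determine the exact maximum number of extreme core allocations for every number of workers and every vector of capacities. For unit capacities the formula reduces to the bound $\binom{2n}{n}$ of Balinski and Gale. We also find the exact minimum for capacity-balanced markets with a unique optimal matching. Finally, we list the extreme core allocations of any market, each exactly once, with polynomial delay and polynomial memory.
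\end{abstract}

\section{Introduction}

In a job market with wages, each firm has a limited number of positions, each worker takes at most one job, and the income of a firm-worker pair is split through the salary. With additive valuations this is the many-to-one assignment market studied by \citet{so02}. Its core is a polytope that can be identified with the set of competitive salary vectors. We ask how many extreme points this polytope can have, and how to produce them without wasted effort.

For the one-to-one assignment game of \citet{ss71} much is known. \citet{bg90} prove that with $n$ agents on each side there are at most $\binom{2n}{n}$ extreme core allocations, and at least $n+1$ in the non-degenerate case. Descriptions by orders on the agents are given by \citet{hetal02}, \citet{ietal07} and \citet{ns17}.

\citet{ans24} show that these descriptions fail in the many-to-one case. They characterize the extreme points by the connectedness of a tight digraph (their Theorem 11). They then prove that every extreme point is one of $n!\,2^n$ max-min vectors, obtained by letting the workers maximize or minimize their salaries in some order (their Theorem 16). A max-min vector need not be competitive, and many orders may give the same vector. The argument behind the bound $\binom{2n}{n}$ also applies to these markets, but it ignores the capacities. To our knowledge, no sharp bound for general capacities was known.

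We first give a family of at most $\binom{2n}{n}$ vectors that \emph{coincides} with the set of extreme points (Theorem \ref{thm:equal}). It is indexed by degree sequences of trees, or signatures. Signatures go back to \citet{b85}, and \citet{gp16} use out-degree sequences to count the vertices of Lipschitz polytopes. Here they are adapted to workers who share a firm.

Our main result, Theorem \ref{thm:max}, is the exact maximum number of extreme core allocations. Suppose the capacities $r_1,\dots,r_m$ add up to $n$, and split the set $W$ of workers into sets $B_i$ of sizes $r_i$. Then the maximum is
\[
\sum_{S\subseteq W}\left[\binom{n-|S|+\kappa(S)}{\kappa(S)}-\sum_{i:\,S\cap B_i\ne\emptyset}\binom{|B_i\setminus S|-1+\kappa(S)}{\kappa(S)}\right],
\]
where $\kappa(S)$ is the number of sets $B_i$ that meet $S$. The theorem also covers markets with vacancies or unemployment. Counting signatures does not suffice for this result, because some of them are forced to share an extreme point, and which ones share depends on the valuations. The new step is a weighting of the signatures by powers of $1/2$ under which every extreme point of every market collects weight at least one. Proposition \ref{prop:min} gives the corresponding sharp lower bound.

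We then turn to computation. \citet{p94} lists the vertices of a dual network polyhedron, a class that includes our cores, in time quadratic in the number of vertices. Theorem \ref{thm:list} needs only polynomial time per extreme point and polynomial memory, with no non-degeneracy assumption. It uses the reverse search of \citet{af96} with the depth-based ordering of \citet{cetal18}. Our contribution there is a lattice operation that recovers the children of an extreme point from quadratically many trials.

Sections \ref{sec:not} and \ref{sec:model} fix the notation and the model. Section \ref{sec:sig} introduces the signature vectors. Sections \ref{sec:max} and \ref{sec:min} determine the maximum and the minimum number of extreme points. Section \ref{sec:list} contains the listing procedure, and Section \ref{sec:end} concludes.

\section{Notations and definitions}\label{sec:not}

The \emph{core} of a coalitional game $(N,v)$ consists of the vectors $x\in\mathbb{R}^N$ with $x(N)=v(N)$ and $x(S)\ge v(S)$ for all $S\subseteq N$, where $x(S)=\sum_{i\in S}x_i$. We write $\Ext(P)$ for the set of extreme points of a polytope $P$, $e_j$ for a unit vector, and $\alpha^+=\max\{\alpha,0\}$. The symbol $[\,\cdot\,]$ around a condition is $1$ if the condition holds and $0$ otherwise.

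In a digraph $(V,E)$, the arc $(j,k)$ has \emph{tail} $j$ and \emph{head} $k$. Connectedness, paths and spanning trees ignore the directions of the arcs unless we say ``directed''. A \emph{$w$-flow}, for $w\in\mathbb{R}^V$, is a vector $f\in\mathbb{R}^E_+$ whose outflow minus inflow at each node $j$ is $w_j$. Its inflow at $j$ is denoted $\inn_f(j)$.

We use linear programming duality and the supply-demand theorem of \citet{g57}. The latter says that a transportation problem with uncapacitated routes and equal total supply and demand is feasible if and only if the supply of each set of suppliers is at most the demand of the receivers adjacent to that set.

\section{The many-to-one assignment market and game}\label{sec:model}

A market $\gamma=(F,W,A,r)$ has a set $F$ of $m\ge1$ firms with integer capacities $r_i\ge1$, a set $W$ of $n\ge1$ workers, and pairwise incomes $a_{ij}\ge0$. A \emph{matching} assigns to each firm $i$ a set $\mu(i)$ of at most $r_i$ workers, these sets being disjoint. The firm of a matched worker $j$ is $j^\mu$. In the associated game, a coalition is worth the largest total income of a matching among its members. The market is \emph{capacity-balanced} if $n=r(F)$.

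Since $A\ge0$, we can fix an optimal matching $\mu$ with $\nu=\min\{n,r(F)\}$ pairs. Let $G$ be the set of firms that $\mu$ fills to capacity, $L$ the set of workers employed by the other firms, and $Z$ the set of unemployed workers. If $n\ge r(F)$ then $G=F$ and $L=\emptyset$. Otherwise $Z=\emptyset$.

Let $V$ consist of the $\nu$ employed workers, numbered $1,\dots,\nu$, and a node $0$ for the outside option. The \emph{blocks} are $B_0=\{0\}$ and $B_i=\mu(i)$ for $i\in G$. Together with $L$ they partition $V$.

\subsection{Core and competitive salaries}

We use the following known description (\citealp{so02}; see also \citealp[Section 3.1]{ans24}). The core is non-empty. Its elements correspond, by $x_i=\sum_{j\in\mu(i)}(a_{ij}-y_j)$, to the \emph{competitive salary vectors}: the vectors $y\in\mathbb{R}^W_+$ that vanish on $Z$ and at which $\mu(i)$ is a most profitable set of at most $r_i$ workers for every firm $i$.

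Let $u_j=a_{j^\mu j}-y_j$ be the profit made on an employed worker $j$, and put $u_0=y_0=0$. The set $\mu(i)$ is most profitable exactly when firm $i$ gains nothing by dismissing a worker, replacing a worker, or filling a vacancy. So the core is affinely isomorphic to
\[
Q=\{u\in\mathbb{R}^V: u_0=0,\ u_k-u_j\le d_{jk}\text{ for all }(j,k)\in E\}.
\]
Here $E$ contains the arcs from each node of a block to every node outside that block, and the arcs from $L$ to $0$. Their lengths are
\[
d_{jk}=\begin{cases}
a_{k^\mu k}-a_{ik} & j\in B_i,\ i\in G,\ k\ne0,\\
-\max(\{0\}\cup\{a_{iz}:z\in Z\}) & j\in B_i,\ i\in G,\ k=0,\\
a_{k^\mu k}-\max(\{0\}\cup\{a_{ik}:i\notin G,\ i\ne k^\mu\}) & j=0,\\
0 & j\in L,\ k=0.
\end{cases}
\]
The replacement conditions of firms outside $G$ are implied by the last two lines.

An arc is \emph{tight} at $u$ if its constraint holds with equality. A point of $Q$ is extreme if and only if its tight digraph is connected. This is Theorem 11(A) of \citet{ans24}, and it holds for any system of difference constraints with $u_0=0$.

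All nodes of a block have the same outgoing arcs, with the same lengths. Consequently:
\begin{quote}
(T) A node with a tight outgoing arc minimizes $u$ over its block, and all minimizers of $u$ in a block have tight arcs to the same heads.
\end{quote}

\section{The signature salary vectors}\label{sec:sig}

Put $\eps=1/(\nu+1)$. For $t\in\mathbb{Z}^V_+$ with $t(V)=\nu$, define
\[
w^t_j=t_j-1+\eps\quad(j\in V),\qquad \Lambda_t(u)=-\sum_{j\in V}w^t_ju_j .
\]
Up to a constant, $\Lambda_t$ is the weighted salary bill $\sum_j w_j^ty_j$. We have $w^t(V)=0$, while $w^t(K)$ is not an integer for any non-empty proper subset $K$ of $V$. The next lemma is a form of the classical signature argument.

\begin{lemma}\label{lem:sig}
Let $t\in\mathbb{Z}^V_+$ with $t(V)=\nu$, and let $\tau\subseteq E$ be a spanning tree.
\begin{description}
\item[(A)] $\Lambda_t$ has a unique maximizer $u^t$ on $Q$, and $u^t\in\Ext(Q)$.
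\item[(B)] $\tau$ has out-degree vector $t$ if and only if $\tau$ supports a $w^t$-flow with all values smaller than $1$.
\item[(C)] If $\tau$ has out-degree vector $t$ and is tight at $u\in Q$, then $u=u^t$.
\end{description}
\end{lemma}

\begin{proof}
(A) Suppose the tight digraph of $u$ has a component $K$ not containing $0$. The coordinates in $K$ can be shifted together in either direction, and $w^t(K)\ne0$, so $u$ is not a maximizer. Hence all maximizers are extreme points. Since they form a convex set, there is only one.

(B) The flow equations on $\tau$ have a unique solution. Its value on an arc is
\[
w^t(K)=t(K)-|K|+\eps|K|,
\]
where $K$ is the component containing the tail once the arc is deleted. This value lies in $[0,1)$ if and only if $t(K)=|K|$. The out-degree vector $s$ of $\tau$ satisfies $s(K)=|K|$, since $K$ contains $|K|-1$ arcs and the tail of the deleted one. This proves the ``only if'' part. Conversely, if $t(K)=|K|$ for every arc, the solutions for $w^t$ and $w^s$ coincide, so $t=s$.

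(C) With the flow $f$ from (B), every $u'\in Q$ satisfies
\[
\Lambda_t(u')=\sum_{(j,k)\in\tau}f_{jk}(u'_k-u'_j)\le\sum_{(j,k)\in\tau}f_{jk}d_{jk}=\Lambda_t(u).\qedhere
\]
\end{proof}

\begin{definition}
Let $t\in\mathbb{Z}^V_+$ with $t(V)=\nu$. The \emph{leader} of a block is its lowest-numbered node $j$ with $t_j>0$, if there is one. We call $t$ a \emph{signature} if $t_j\le1$ for every node $j$ that is not a leader. The set of signatures is $\Sig$.
\end{definition}

The set $\Sig$ depends on the blocks but not otherwise on the incomes, and $|\Sig|\le\binom{2\nu}{\nu}$. A signature is determined by its support and its sums over the blocks.

\begin{theorem}\label{thm:equal}
Every extreme point of $Q$ has a tight spanning tree whose out-degree vector is a signature. Consequently,
\[
\Ext(Q)=\{u^t:t\in\Sig\}.
\]
\end{theorem}

\begin{proof}
Take any spanning tree that is tight at $u\in\Ext(Q)$. Nodes of $L$ have out-degree at most $1$. Suppose a node $j$ has out-degree at least $2$ and differs from the leader $\rho$ of its block. Some tree arc $(j,k)$ is not on the tree path from $j$ to $\rho$. Replacing it by $(\rho,k)$ gives a spanning tree, which is tight by (T). The leaders are unchanged, and the total out-degree of the other nodes falls. Repeating this proves the first claim. The equality follows from Lemma \ref{lem:sig}(A) and (C).
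\end{proof}

\section{The maximum number of extreme core allocations}\label{sec:max}

Different signatures may give the same extreme point. The following example shows a repetition that is forced by the shape of the tree.

\begin{example}\label{ex:run}
Take the market in Example 3 of \citet{ans24}, with $r=(2,1)$ and
\[
A=\begin{pmatrix}8&6&3\\7&6&4\end{pmatrix}.
\]
Here $B_1=\{1,2\}$ and $B_2=\{3\}$. At the salaries $y=(3,3,0)$ the tight arcs are $(0,3)$, $(2,3)$ and $(3,1)$, with signature $(t_0,t_1,t_2,t_3)=(1,0,1,1)$. Thus $y$ maximizes $-3y_1+y_2+y_3$. As $(2,3)$ is tight, $y$ also maximizes $y_2-y_3$. It therefore maximizes $-3y_1+5y_2-3y_3$, the objective of the signature $(1,0,2,0)$. We will give each of these two signatures weight $1/2$. Of the $19$ signatures, $11$ will have weight $1$ and $8$ weight $1/2$, which gives the bound $15$.
\end{example}

For $S\subseteq V\setminus\{0\}$, let $\kappa(S)$ be the number of firms $i\in G$ with $S\cap B_i\neq\emptyset$. Put $\ell=|L|$ and
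\begin{equation}\label{eq:phi}
\Phi(r_G,\ell)=\sum_{S\subseteq V\setminus\{0\}}\Biggl[\binom{\nu-|S|+\kappa(S)}{\kappa(S)}-\sum_{\substack{i\in G\\ S\cap B_i\ne\emptyset}}\binom{|B_i\setminus S|-1+\kappa(S)}{\kappa(S)}\Biggr].
\end{equation}
This number depends only on $r_G=(r_i)_{i\in G}$ and $\ell$.

\begin{theorem}\label{thm:max}
Fix $F$, $W$, $r$ and a matching $\mu$ with $\min\{n,r(F)\}$ pairs.
\begin{description}
\item[(A)] Every market in which $\mu$ is optimal has at most $\Phi(r_G,\ell)$ extreme core allocations.
\item[(B)] Some market with rational incomes in which $\mu$ is optimal has exactly $\Phi(r_G,\ell)$ extreme core allocations.
\end{description}
Hence, over all markets with $n$ workers and capacities $r$, the maximum number of extreme core allocations is $\Phi(r,0)$ if $n\ge r(F)$. If $n<r(F)$, it is the largest value of $\Phi(r_G,n-r(G))$ over the sets $G\subset F$ with $0\le n-r(G)\le\sum_{i\notin G}(r_i-1)$.
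\end{theorem}

The last two sentences follow from (A) and (B), since they list the possible sets of full firms.

\subsection{The upper bound}

For $t\in\Sig$ let $T=\{k\in V:t_k=0\}$. Define the \emph{excess} of a firm $i\in G$, and that of $t$, by
\[
g_i(t)=\max_{j\in B_i}t_j-|T\setminus B_i|,\qquad g(t)=\max(\{0\}\cup\{g_i(t):i\in G\}).
\]
The condition $t(V)=\nu$ is equivalent to
\begin{equation}\label{eq:sum}
\sum_{j\in V}(t_j-1)^+=|T|-1 .
\end{equation}
So, if $B_i$ has a leader $\rho$, then
\begin{equation}\label{eq:g}
g_i(t)=t_\rho-|T\setminus B_i|=|T\cap B_i|-\sum_{j\notin B_i}(t_j-1)^+ .
\end{equation}
A block without a leader has excess at most $0$. Moreover, \emph{at most one firm has positive excess}. Indeed, two such firms $i,i'$ would have leaders with $t_\rho+t_{\rho'}\ge|T\setminus B_i|+|T\setminus B_{i'}|+2\ge|T|+2$, contrary to \eqref{eq:sum}.

\begin{lemma}\label{lem:pack}
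For every $u\in\Ext(Q)$,
\[
\sum_{t\in\Sig:\ u^t=u}2^{-g(t)}\ge1 .
\]
\end{lemma}

\begin{proof}
Take a tight spanning tree at $u$ with out-degree vector $t\in\Sig$, so that $u=u^t$. If $g(t)=0$ we are done. Otherwise let $g=g_i(t)\ge1$, and let $\rho$ be the leader of $B_i$.

The tree has $t_\rho=|T\setminus B_i|+g$ arcs leaving $\rho$, and all their heads lie outside $B_i$. Hence there is a set $K$ of $g$ heads with $t_c\ge1$ for all $c\in K$. For integers $0\le s_c\le t_c$ $(c\in K)$, put
\[
t'=t+\sum_{c\in K}s_c(e_\rho-e_c).
\]
These vectors are distinct. They are signatures, because only the entry of the leader $\rho$ increases, and a leader whose entry stays positive remains a leader. For all $u'$,
\[
\Lambda_{t'}(u')=\Lambda_t(u')+\sum_{c\in K}s_c(u'_c-u'_\rho).
\]
Every term on the right is maximized on $Q$ at $u$, as the arcs $(\rho,c)$ are tight. Therefore $u^{t'}=u$.

Finally, $g_i(t')=g+\sum_{c\in K}(s_c-[s_c=t_c])\ge1$, so $g(t')=g_i(t')$. The total weight of the vectors $t'$ is thus
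\[
2^{-g}\prod_{c\in K}\Biggl(\sum_{s=0}^{t_c-1}2^{-s}+2^{-(t_c-1)}\Biggr)=2^{-g}\cdot2^{g}=1 .\qedhere
\]
\end{proof}

Now let
\[
\Sig^*=\{t\in\Sig:g(t)=0\}\cup\{t\in\Sig:g(t)=1\text{ and }t_0\ge1\}.
\]

\begin{lemma}\label{lem:total}
$\sum_{t\in\Sig}2^{-g(t)}=|\Sig^*|=\Phi(r_G,\ell)$.
\end{lemma}

\begin{proof}
Group the signatures of positive excess by three data: the firm $i$ with $g_i(t)\ge1$, the proper subset $H=T\cap B_i$ of $B_i$, and the entries of $t$ outside $B_i\cup\{0\}$. Put
\[
q=|H|-\sum_{j\notin B_i\cup\{0\}}(t_j-1)^+ .
\]
By \eqref{eq:g}, $g_i(t)=q-(t_0-1)^+$, so $q\ge1$ and $0\le t_0\le q$. Conversely, given such data with $q\ge1$, each $t_0\in\{0,\dots,q\}$ yields exactly one signature. Indeed, \eqref{eq:sum} forces the leader of $B_i$ to have the entry $|T\setminus B_i|+q-(t_0-1)^+$, which is positive.

So a group has $q+1$ members, with excesses $q,q,q-1,\dots,1$. Its total weight is $1$, and exactly one member, the one with $t_0=q$, lies in $\Sig^*$. This proves the first equality.

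Each group has $q$ members outside $\Sig^*$, and it also has $q$ members with $t_0\ge1$. Hence $|\Sig^*|$ equals $|\Sig|$ minus the number of signatures with positive excess and $t_0\ge1$. We count both according to $S=\{j\ne0:t_j>0\}$, writing $\kappa=\kappa(S)$.

A signature with a given $S$ distributes $\nu-|S|$ further units among node $0$ and the $\kappa$ other leaders. This gives the first binomial coefficient in \eqref{eq:phi}. A signature with $g_i(t)\ge1$ and $t_0\ge1$ requires $S\cap B_i\neq\emptyset$. It is specified by the $\kappa$ non-negative integers $t_j-1$, where $j$ runs over the leaders outside $B_i$, node $0$ included. By \eqref{eq:g}, the only condition is that their sum be at most $|B_i\setminus S|-1$. This gives the second binomial coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}(A)]
Each signature has a single maximizer. Sum the inequality of Lemma \ref{lem:pack} over $\Ext(Q)$ and apply Lemma \ref{lem:total}.
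\end{proof}

\subsection{Markets that attain the bound}

\begin{proof}[Proof of Theorem \ref{thm:max}(B)]
Define
\[
a_{ij}=\begin{cases}
\nu+2+\eta_{ij}& j\in\mu(i),\\
1+\eta_{ij}& i\in G\text{ and $j$ is employed by another firm},\\
0&\text{otherwise}.
\end{cases}
\]
The $\eta_{ij}$ are distinct terms of the sequence $\delta/2,\delta/4,\dots$, where $\delta\in(0,1)$ is a small rational number. The matching $\mu$ is optimal, since it picks the largest entry of each non-zero column. We show that the points $u^t$, $t\in\Sig^*$, are distinct. With part (A) and Lemma \ref{lem:total}, this proves (B).

\medskip\noindent
\emph{Step 1: for each $t\in\Sig^*$ there is a $w^t$-flow $\bar f$ with $\inn_{\bar f}(0)<1$ and $\inn_{\bar f}(k)=(1-\eps)[t_k=0]$ for all $k\ne0$.}

Let $P=V\setminus T$ and $\lambda=\eps|P\cap L|\le1-\eps$. Each node of $P\cap L$ sends its supply $\eps$ to node $0$. A transportation problem remains, with suppliers $P\setminus L$ and receivers $T$. Each receiver demands $1-\eps$, except that node $0$ demands $1-\eps-\lambda$ if it is a receiver. If node $0$ is a supplier, its supply is increased by $\lambda$. A supplier is adjacent to every receiver outside its block. If $i\in G$ has a leader $\rho$, the supply of $B_i$ is $t_\rho-1+\eps|P\cap B_i|$. Write $z_i=|T\setminus B_i|$.

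\emph{Case 1: $g(t)=0$.} A set of suppliers that contains $0$, or meets two blocks, is adjacent to all receivers. So the supply-demand condition need only be checked for the suppliers in one block $B_i$, $i\in G$. We have $z_i\ge t_\rho$ and $z_i+|P\cap L|+|P\cap B_i|\le\nu+1$. Hence the demand outside $B_i$ is at least
\[
z_i(1-\eps)-\lambda\ge t_\rho-\eps(z_i+|P\cap L|)\ge t_\rho-1+\eps|P\cap B_i| .
\]
The problem is feasible, and the inflow at $0$ is $\lambda$ or $1-\eps$.

\emph{Case 2: $g_i(t)=1$ and $t_0\ge1$.} Now $B_i$ has supply $z_i+\eps|P\cap B_i|$. Let it serve all $z_i$ receivers outside $B_i$ and send the remainder, $\eps(z_i+|P\cap B_i|)$, to node $0$. All remaining demand is inside $B_i$ and all remaining supply is in other blocks, so the flow can be completed. The inflow at $0$ is $\eps(z_i+|P\cap B_i|+|P\cap L|)$. This is at most $\eps\nu<1$, because the three sets counted are disjoint and do not contain $0$.

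\medskip\noindent
\emph{Step 2: for each $t\in\Sig^*$, some spanning tree with out-degree vector $t$ is tight at $u^t$.}

The dual of maximizing $\Lambda_t$ on $Q$ is to minimize $\sum d_{jk}f_{jk}$ over $w^t$-flows. Let $f$ be a basic optimal flow. Its support is a forest, and it is a spanning tree because $w^t(K)\ne0$ for non-empty proper subsets $K$. Its values are multiples of $\eps$. By complementary slackness the tree is tight at $u^t$.

There are finitely many signatures and basic flows, and they do not depend on $\delta$. So, for $\delta$ small enough, $f$ is also optimal for the lengths obtained with $\delta=0$. Those lengths are $0$ on arcs entering $0$, $\nu+2$ on arcs leaving $0$, and $\nu+1$ on the other arcs. With them the cost of a $w^t$-flow $f$ is
\[
(\nu+1)\sum_{k\ne0}\inn_f(k)+\inn_f(0)+w^t_0 .
\]
Comparing $f$ with $\bar f$ gives
\[
\sum_{k\ne0}(\nu+1)\bigl(\inn_f(k)-(1-\eps)[t_k=0]\bigr)+\inn_f(0)\le\inn_{\bar f}(0)<1 .
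\]
Each term of the sum is an integer. It is non-negative, since a node with $t_k=0$ needs inflow at least $1-\eps$. So all these terms vanish, and every inflow of $f$ is smaller than $1$. By Lemma \ref{lem:sig}(B), the tree has out-degree vector $t$.

\medskip\noindent
\emph{Step 3: at most one signature is the out-degree vector of a tight spanning tree at a given $u\in Q$.}

In this step, treat each node of $L$ as a block of its own. For each block $b$ with a tight outgoing arc, let $M_b$ and $T_b$ be the sets of tails and heads of its tight outgoing arcs. By (T), these arcs form $M_b\times T_b$. Let $\Gamma$ be the bipartite graph that joins each such $b$ to the nodes of $M_b\cup T_b\subseteq V$.

Put $p_b=\min_{j\in b}u_j$. Every edge $bk$ of $\Gamma$ gives an equation $p_b+y_k=\alpha_{bk}$. Here $\alpha_{bk}=0$ if $b=B_0$ or $k=0$. Otherwise $\alpha_{bk}=a_{ik}$, where $i$ is the firm that employs the workers in $b$. Distinct edges of the second kind carry distinct perturbations $\eta_{ik}$.

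The edges of the first kind form a forest, since each of them meets one of two nodes on opposite sides of $\Gamma$. A cycle of $\Gamma$ would therefore contain an edge of the second kind. The alternating sum of the $\alpha_{bk}$ along it would be an integer plus a non-zero number of absolute value less than $1$. But the equations force this sum to be $0$. So $\Gamma$ is a forest, and counting its edges gives
\[
\sum_b(|M_b|+|T_b|-1)\le\nu .
\]
A tight spanning tree has $\nu$ arcs, at most $|M_b|+|T_b|-1$ of which lie in $M_b\times T_b$. Hence exactly that many do, and they span $M_b\cup T_b$. So $u$ determines the support and the block sums of the out-degree vector, and these determine a signature.

\medskip
By Steps 2 and 3, the map $t\mapsto u^t$ is injective on $\Sig^*$.
\end{proof}

\begin{corollary}
In capacity-balanced markets:
\begin{description}
\item[(A)] $\Phi(r,0)\le\binom{2n}{n}$, with equality if and only if all capacities are $1$.
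\item[(B)] If $m$ is fixed and all capacities tend to infinity, then
\[
\Phi(r,0)=\frac{2^{n-m}}{m!}\Bigl(n^m-\sum_{i\in F}r_i^m+o(n^m)\Bigr).
\]
\end{description}
\end{corollary}

\begin{proof}
(A) There are $\binom{2n}{n}$ vectors $t\in\mathbb{Z}^V_+$ with $t(V)=n$. With unit capacities all are signatures, and all have excess $0$ by \eqref{eq:g}. If $r_i\ge2$ and $j\in B_i$, then $ne_j\notin\Sig^*$.

(B) Choose $S$ uniformly at random in \eqref{eq:phi}. With probability tending to $1$, we have $\kappa(S)=m$ and $|B_i\setminus S|=r_i/2+o(n)$ for all $i$. Every summand is $O(n^m)$, and the claim follows.
\end{proof}

\section{The minimum number of extreme core allocations}\label{sec:min}

When there are several optimal matchings the core may be a single point. Otherwise, large capacities force many extreme points. Let $D_{jk}$ be the length of a shortest directed path from $j$ to $k$ in $(V,E)$, with $D_{jj}=0$. Since $Q\ne\emptyset$, no directed cycle has negative length.

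\begin{proposition}\label{prop:min}
A capacity-balanced market with a unique optimal matching has at least $1+\sum_{i\in F}(2^{r_i}-1)$ extreme core allocations. This bound is attained for every $r$.
\end{proposition}

\begin{proof}
Given a directed cycle, let firm $j^\mu$ replace $j$ by $k$ for each of its arcs $(j,k)$ with $j\neq0$. If $k=0$, the position is left vacant. This gives another matching, whose income is that of $\mu$ minus the length of the cycle. So all directed cycles have positive length, and none is tight at any point of $Q$.

Let $M$ be a non-empty subset of a block $B$, possibly $B=B_0$, and pick $j\in M$. At the point $u\in Q$ given by $u_k=D_{jk}-D_{j0}$, every node is reached from $j$ by a tight directed path. By (T), $j$ minimizes $u$ on $B$. It is the only minimizer: for another minimizer $j'$, changing the first tail of the path from $j$ to $j'$ would give a tight directed cycle. So no other node of $B$ has a tight outgoing arc.

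Lower $u_{j'}$ to $u_j$ for all $j'\in M$, and call the result $u^M$. It lies in $Q$, and $M$ is its set of minimizers in $B$. The tight paths from $j$ to nodes outside $M$ survive. By (T), each node of $M$ reaches each node outside $M$ by a tight directed path. Hence $u^M$ is extreme.

Distinct subsets of one block give distinct points. So do subsets of different blocks, for otherwise they would reach each other and create a tight directed cycle. This proves the bound.

For sharpness, number the firms $1,\dots,m$. For $k\in B_h$, let $a_{ik}=1$ if $i\le h$ and $a_{ik}=0$ otherwise. The only matching of income $n$ assigns $B_i$ to $i$. The polytope $Q$ is given by $0\le u_j\le1$, together with $u_k\le u_j$ whenever $j\in B_i$, $k\in B_h$ and $1\le i<h$. Its extreme points are integral, so they are its $0$-$1$ points. A non-zero one is specified by the last block on which it does not vanish and by its support in that block.
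\end{proof}

For four workers the two sharp bounds are as follows. In each case there are $384$ extended orders in the procedure of \citet{ans24}.
\[
\begin{array}{l|ccccc}
r&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\\hline
\text{maximum}&16&35&44&57&70\\
\text{minimum, unique optimal matching}&16&9&7&6&5
\end{array}
\]

\section{Listing the max-min vectors without repetition}\label{sec:list}

A particular market may have far fewer than $\Phi(r_G,\ell)$ extreme points. We now give a procedure whose running time is proportional to their actual number, up to a polynomial factor.

A \emph{partial vector} is the restriction $z$ of a point of $Q$ to a set $S\ni0$ that is connected by the tight arcs with both ends in $S$. A vector $z\in\mathbb{R}^S$ with $z_0=0$ is the restriction of a point of $Q$ if and only if $z_k-z_j\le D_{jk}$ for all $j,k\in S$. For sufficiency, take $u_k=\min_{j\in S}(z_j+D_{jk})$. The \emph{depth} of a node in $z$ is the least number of arcs on a tight path to it from $0$ within $S$.

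An \emph{extension} of $z$ is a partial vector on a set $S\cup\{k\}$, $k\notin S$, that agrees with $z$. Its value $\alpha$ at $k$ must be one of
\begin{equation}\label{eq:step}
\min_{j\in S,\ (j,k)\in E}(z_j+d_{jk})\qquad\text{or}\qquad\max_{j\in S,\ (k,j)\in E}(z_j-d_{kj}).
\end{equation}
In a capacity-balanced market these are the two choices of the max-min procedure of \citet{ans24}. The \emph{key} of the extension is the triple $(\text{depth of }k,\,k,\,\alpha)$. Triples are compared lexicographically.

If $S\ne V$, an extension exists. Indeed, the points of $Q$ that agree with $z$ form a non-empty face, and at an extreme point of this face some tight arc joins $S$ to its complement. Let $\comp(z)$ be the extreme point obtained by repeatedly taking the extension with least key. Given $D$, each step takes $O(n^2)$ operations, so $\comp(z)$ takes $O(n^3)$.

\begin{theorem}\label{thm:list}
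Once $\mu$ and the lengths $d$ are computed, the extreme core allocations of any many-to-one assignment market can be listed, each exactly once, with $O(n^5)$ arithmetic operations before, between and after the outputs, storing $O(n^3)$ numbers.
\end{theorem}

\begin{proof}
For $u\in\Ext(Q)$, sort the triples $(\text{depth of }k,\,k,\,u_k)$, $k\ne0$, as $c_1<\dots<c_\nu$. Call this sequence the \emph{code} of $u$. Let $u[q]$ be the restriction of $u$ to $0$ and the first $q$ nodes of the code. It is a partial vector with the same depths as $u$, and it extends $u[q-1]$ with key $c_q$.

If every $c_q$ is the least key among the extensions of $u[q-1]$, then $u$ is the point $u^\circ=\comp(u[0])$, which does not depend on $u$. Otherwise, let $q$ be the largest index at which $c_q$ is not least. Then $u=\comp(u[q])$. Define the \emph{parent} of $u$ to be $x=\comp(u[q-1])$.

\medskip\noindent
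\emph{Step 1: the parent relation is a tree on $\Ext(Q)$ with root $u^\circ$.}

Depths cannot increase when a partial vector is extended. So the code of $x$ has at least $s$ triples that are at most $c_s$, for each $s<q$. Counting also the first node added to $u[q-1]$, it has at least $q$ triples smaller than $c_q$. Hence the code of $x$ is lexicographically smaller than that of $u$. Every chain of parents therefore ends, and it can end only at $u^\circ$.

\medskip\noindent
\emph{Step 2: recovering $u$ from its parent.}

Let $c_q=(h,k,\alpha)$, and let $S$ be the domain of $u[q]$. The node $k$ is joined by a tight arc of $u$ to some $j\in S\setminus\{k\}$, and $x_j=u_j$. So $\alpha=x_j+d_{jk}$ or $\alpha=x_j-d_{kj}$. Given $x$, there are only $O(n^2)$ pairs $(k,\alpha)$ of this form. Define
\begin{equation}\label{eq:clamp}
x'_l=\max\bigl\{\alpha-D_{lk},\ \min\{x_l,\ \alpha+D_{kl}\}\bigr\}\qquad(l\in V).
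\end{equation}
The vectors $x$, $(\alpha-D_{lk})_l$ and $(\alpha+D_{kl})_l$ satisfy all the difference constraints. The solutions of such constraints are closed under coordinatewise maxima and minima, so $x'$ satisfies them too. We have $x'_k=\alpha$. For $l\in S\setminus\{k\}$, the value $x_l=u_l$ lies between $\alpha-D_{lk}$ and $\alpha+D_{kl}$, so $x'_l=u_l$. Thus $x'\in Q$, and $x'$ agrees with $u[q]$.

We claim that $S$ can be read from $x'$ and $k$. Measure depths in the whole tight digraph of $x'$, with infinite depth for nodes not connected to $0$. The claim is that $S$ consists exactly of the nodes whose pair (depth, number) is at most that of $k$.

This is clear if $q=\nu$. Otherwise, let $l\notin S$ be joined to $S$ by an arc that is tight at $x'$. The restriction of $x'$ to $S\cup\{l\}$ is an extension of $u[q]$, with some key $(h_l,l,x'_l)$. By the maximality of $q$, this key is at least $c_{q+1}>c_q$. So $(h_l,l)>(h,k)$.

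A tight path from $0$ that first leaves $S$ at $l$ uses at least $h_l\ge h$ arcs to get there. It cannot reduce the depth of a node of $S$, since those depths are at most $h$. It can reach a node outside $S$ within $h$ arcs only if that node is $l$ and $h_l=h$, and then $l>k$. This proves the claim.

\medskip\noindent
\emph{Step 3: the traversal.}

To find the children of $x$, try each of the $O(n^2)$ pairs $(k,\alpha)$ and compute \eqref{eq:clamp}. Discard the trial if $x'_0\ne0$ or if $k$ is not connected to $0$. Otherwise restrict $x'$ to the set described in the claim, which gives a partial vector, and apply $\comp$. Keep the result if its parent is $x$. By Step 2, every child is found. A trial costs $O(n^3)$ operations, so the sorted list of distinct children is obtained with $O(n^5)$ operations and $O(n^3)$ stored numbers.

Traverse the tree depth-first from $u^\circ$. No stack is needed, since the parent and its list of children can be recomputed on each return. As in \citet{u03}, output the points at even levels when they are first entered, and those at odd levels when they are finally left. Then consecutive outputs are separated by a bounded number of moves in the tree.
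\end{proof}

All numbers used are signed sums of $O(n)$ incomes, so the delay is also polynomial in the bit model. By \eqref{eq:step}, in a capacity-balanced market the code of $u$ gives an extended order whose max-min vector is $u$. The procedure thus selects, from the $n!\,2^n$ extended orders, exactly one for each extreme point.

\section{Concluding remarks}\label{sec:end}

The inclusion of the extreme core allocations among the max-min vectors has been strengthened to an exact description, a sharp count for all capacities, and a listing without repetition. The upper bound and the listing need no assumption on the incomes.

The buyer-seller market of \citet{k76}, when each seller offers identical units, gives the same coalitional game with the two sides renamed. All our results therefore hold for its core. The proof of Theorem \ref{thm:list} uses only that $Q$ is a polytope given by difference constraints. It therefore also lists the extreme competitive payoff vectors of that market, as described in \citet{ans24}.

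Two points are left open. When there are more positions than workers, Theorem \ref{thm:max} gives the maximum for each set of full firms, but we have no simple rule for the set that gives the largest value. We also do not treat many-to-many markets, where property (T) need not hold.

\end{document}
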